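\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newenvironment{items}{\begin{itemize}\setlength{\itemsep}{-1mm}}{\end{itemize}}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\duX{{\widehat X}}
\newcommand\g{\mathfrak{g}}
\newcommand\un{\underline}
\newcommand\res{\mathord{\restriction}}
\newcommand\GS{\Game\mathbf{\Sigma}^0_2}
\newcommand\Char{\mathrm{Char}}

\begin{document}

\title{Deciding Whether a Subgroup of a\\ Compact Abelian Group is Characterized}
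\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a subgroup of a compact
metrizable abelian group $X$ to be characterized by a sequence of characters,
and we determine the exact complexity of this property. It is Borel when $X$
has finite exponent. For every other $X$, including the circle, it is complete
for the class $\GS$, so no logically simpler criterion exists. This settles a
problem raised by Dikranjan and Kunen. We also show that the integer sequences
which characterize countable subgroups of the circle form a complete
coanalytic set.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a compact metrizable abelian group with an invariant metric
$\varrho$, and $\duX$ is its countable group of continuous characters into
$\T=\R/\Z$. For $z$ in $\R$ or $\T$, $\|z\|$ is the distance from $z$ to $\Z$.
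Our reference for descriptive set theory is \cite{Ke}.

\begin{definition}\textup{\cite{DMT}}
For a sequence $\un u$ in $\duX$, let
$s_{\un u}(X)=\{x\in X: u_n(x)\to0\}$. Subgroups of this form are
\emph{characterized}, and intersections of characterized subgroups are
\emph{$\g$-closed}.
\end{definition}

Countable subgroups are characterized. This is due to B\'\i r\'o, Deshouillers
and S\'os \cite{BDS} for $\T$, and to Dikranjan and Kunen \cite{DK} and
Beiglb\"ock, Steineder and Winkler \cite{BSW} in general. Dikranjan and Kunen
left open the problem of finding a simple criterion which decides whether an
arbitrary subgroup is characterized; see \cite{DDG} for a survey.

B\'\i r\'o \cite{Bi} and Gabriyelyan \cite{Ga} showed that a characterized
subgroup carries a finer Polish group topology. Gabriyelyan also restated the
definition in terms of dually closed subgroups of $X\times c_0(\T)$, and found
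a $\g$-closed Polishable subgroup which is not characterized. Dikranjan and
Gabriyelyan \cite{DG} reduced the problem for arbitrary compact abelian groups
to the metrizable case, and solved it for groups of finite exponent.

Here we give a criterion for all $X$, and prove that its logical form cannot
be improved. To make the second claim precise, subgroups must be described by
countably many data.

\begin{definition}
A \emph{presentation} $\pi$ in $X$ consists of an enumerated subgroup
$D=\{d_i:i\in\omega\}$ and compact symmetric sets $K_n$ with
$K_{n+1}+K_{n+1}\subseteq K_n$ and $\bigcap_nK_n=\{0\}$. It presents
\[ H_\pi=\bigcap_n\,(D+K_n)\ . \]
$\Char(X)$ is the set of all $\pi$ such that $H_\pi$ is characterized.
\end{definition}

The presentations form a Borel subset of $X^\omega\times\mathcal K(X)^\omega$,
where $\mathcal K(X)$ is the space of compact subsets of $X$. The groups
$H_\pi$ are exactly the Polishable $F_{\sigma\delta}$ subgroups (see
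\cite{FS}), but we need only the following.

\begin{lemma}\label{lem-pres}
\begin{items}
\item[1.] $H_\pi$ is a subgroup, and the sets $H_\pi\cap K_n$ form a base at $0$
for a finer Polish group topology on it in which $D$ is dense.
\item[2.] Every characterized subgroup has a presentation.
\end{items}
\end{lemma}
\begin{proof}
In (1), only completeness needs comment. A Cauchy sequence $x_j$ has a limit
$x$ in $X$. Each $K_n$ is closed, so it contains $x-x_j$ for large $j$. Hence
$x\in H_\pi$, and $x_j\to x$ in the finer topology. For (2), let
$|x|=\max(\varrho(x,0),\sup_j\|u_j(x)\|)$ and $K_n=\{x:|x|\le2^{-n}\}$. The
group $s_{\un u}(X)$ is separable in this norm, since it embeds in
$X\times c_0(\T)$. Let $D$ be a countable dense subgroup of it.
\end{proof}

\begin{definition}
Given $\pi$, let $\Phi_{m,k}$ be the set of all $\varphi\in\duX$ such that
$\|\varphi(d)\|\le1/4$ for all $d\in D\cap K_m$ and
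$\|\varphi(d_i)\|\le2^{-k}$ for all $i<k$. Let
\[ p_{m,k}(x)=\sup\{\|\varphi(x)\|:\varphi\in\Phi_{m,k}\}\ . \]
In the game $\Gamma(\pi)$, player II begins by naming $m$. In round
$k=0,1,\dots$, II names a rational $\delta_k>0$, and then I names a point
$x_k\in X$. The rules are $\delta_{k+1}\le\delta_k/2$ and
$\varrho(x_k,x_{k+1})\le\delta_k$. Player I wins iff $p_{m,k}(x_k)\to0$ and
$\lim_kx_k\notin H_\pi$.
\end{definition}

\begin{theorem}\label{thm-crit}
For any presentation $\pi$ in $X$, the following are equivalent:
\begin{items}
\item[a.] $H_\pi$ is characterized.
\item[b.] There are $m$ and rationals $\delta_k>0$, with
$\delta_{k+1}\le\delta_k/2$, such that $\lim_kx_k\in H_\pi$ whenever
$\varrho(x_k,x_{k+1})\le\delta_k$ for all $k$ and $p_{m,k}(x_k)\to0$.
\item[c.] II has a winning strategy in $\Gamma(\pi)$.
\end{items}
If these fail, then I has a winning strategy in $\Gamma(\pi)$.
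\end{theorem}

For example, a countable subgroup is presented with all $K_n=\{0\}$. The sets
$\{x:p_{m,k}(x)\le1/4\}$ are then finite subsets of $D$ by
\cite[Lemma 2.5]{DK}, so for small $\delta_k$ every sequence as in (b) is
eventually constant. This is how the countable case is proved in \cite{DK}.

One would prefer a criterion with no game and no quantifier over the sequence
$\delta_k$. Our main theorem shows that there is none.

\begin{definition}
For $W\subseteq\omega^{<\omega}$, let $G(W)$ be the game in which I and II
alternately name natural numbers, and I wins iff infinitely many initial
segments of the run are in $W$. A subset $S$ of a standard Borel space is in
$\GS$ iff there is a Borel map $p\mapsto W_p$ such that $p\in S$ iff II has a
winning strategy in $G(W_p)$. Such an $S$ is \emph{complete} iff every $\GS$
set is the preimage of $S$ under a Borel map.
\end{definition}

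The games $G(W)$ are determined, since their payoff sets are $G_\delta$. The
class $\GS$ contains the analytic and the coanalytic sets, is closed under
countable unions and intersections, and is not closed under complements. It
lies within $\mathbf\Delta^1_2$, and by a theorem of Solovay it is the class
of $\mathbf\Sigma^1_1$-inductive sets. See \cite[6D, 7C]{Mo}.

\begin{theorem}\label{thm-main}
Let $X$ be a compact metrizable abelian group.
\begin{items}
\item[a.] $\Char(X)$ is in $\GS$.
\item[b.] If $X$ has finite exponent, then $\Char(X)$ is Borel.
\item[c.] If $X$ has infinite exponent, then $\Char(X)$ is complete. In fact,
there is a Borel map $W\mapsto\pi(W)$ such that $H_{\pi(W)}$ is always
$\g$-closed, and is characterized iff II has a winning strategy in $G(W)$.
\end{items}
\end{theorem}

\begin{corollary}\label{cor-none}
If $X$ has infinite exponent, then no set in the $\sigma$-algebra generated by
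the analytic sets agrees with $\Char(X)$ on all presentations of $\g$-closed
subgroups.
\end{corollary}
\begin{proof}
This $\sigma$-algebra is contained in $\GS$ and is closed under Borel
preimages. If there were such a set, the two classes would be equal by (c), and
$\GS$ would be closed under complements.
\end{proof}

So, even for $\g$-closed Polishable subgroups of $\T$, being characterized is
not equivalent to the existence of an auxiliary object with Borel properties,
such as a metric of a special kind. Nor is it equivalent to the absence of such
an object, or to any countable Boolean combination of conditions of these two
types.

A companion problem starts from the sequence. For increasing sequences of
positive integers, $s_{\un u}(\T)$ is countable if $u_{n+1}/u_n$ is bounded,
and uncountable if $u_{n+1}/u_n\to\infty$ \cite{Eg,ET}. A simple form of our
construction shows that no Borel condition decides countability in general.

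\begin{theorem}\label{thm-count}
$\{\un u\in\Z^\omega:s_{\un u}(\T)\text{ is countable}\}$ is a complete
coanalytic set.
\end{theorem}

Results in the same spirit are the theorem of Becker, Kahane and Louveau
\cite{BKL} that the compact $N_0$-sets form a complete $\mathbf\Sigma^1_2$ set,
and the theorem of Kurka \cite{Ku} that embeddability of a separable Banach
space into $c_0$ is not Borel. The complexity of an individual characterized
subgroup of $\T$ was recently determined by Leonetti \cite{Le}. We use none of
these results. The proof of Theorem \ref{thm-crit} combines the compactness
argument of \cite{DK} with a standard Baire category argument, and the games
are modelled on the domination game of \cite{GRSS}.

\section{The Proofs}

We shall use the following fact about $z\in\T$ several times:
\begin{equation}\label{eq-mult}
\text{if $\|jz\|\le1/4$ for $1\le j\le M$, then $\|jz\|=j\|z\|$ for these $j$.}
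\end{equation}

\begin{lemma}\label{lem-null}
$H_\pi\subseteq s_{\un u}(X)$ iff $D\subseteq s_{\un u}(X)$ and, for some $m$,
all $u_n$ are in $\Phi_{m,0}$.
\end{lemma}
\begin{proof}
Let $H=H_\pi$, with its Polish topology. If $H\subseteq s_{\un u}(X)$, then one
of the closed sets $\{x\in H:\forall n\ge n_0\ \|u_n(x)\|\le1/8\}$ has
interior. Taking differences, we get a neighborhood of $0$ on which
$\|u_n\|\le1/4$ for $n\ge n_0$. Shrink it to take care of $n<n_0$.

Conversely, each point of $H\cap K_{m+1}$ is a limit of points of $D\cap K_m$,
so $\|u_n\|\le1/4$ on $H\cap K_{m+1}$. By (\ref{eq-mult}),
$\|u_n\|\le2^{-j-2}$ on $H\cap K_{m+1+j}$. Since $D$ is dense in $H$, the
result follows.
\end{proof}

\begin{proofof}{Theorem \ref{thm-crit}}
For $(a)\to(b)$, let $H_\pi=s_{\un u}(X)$, take $m$ from Lemma \ref{lem-null},
and let $k(n)$ be the largest $k\le n$ with $u_n\in\Phi_{m,k}$. Then
$k(n)\to\infty$. So we can choose $\delta_k$ such that $\|u_n(z)\|\le2^{-k}$
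whenever $k(n)=k$ and $\varrho(z,0)\le2\delta_k$. If $x_k\to x$ is a sequence
as in (b), then $\varrho(x,x_k)\le2\delta_k$. Hence
$\|u_n(x)\|\le p_{m,k(n)}(x_{k(n)})+2^{-k(n)}\to0$.

$(b)\to(c)$ is trivial. To close the circle, we use a game $\Gamma'(\pi)$ with
countably many possible moves. Fix a countable dense subset $Q_{m,k,i}$ of each
compact set $Z_{m,k,i}=\{x:p_{m,k}(x)\le2^{-i}\}$. The game $\Gamma'(\pi)$ is
played like $\Gamma(\pi)$, with these changes. After $m$ is named, I names some
$n$. In round $k$, I names a number $i_k$ along with $x_k$, subject to
$i_k\ge i_{k-1}$ and $x_k\in Q_{m,k,i_k}$. Player I wins iff $i_k\to\infty$ and
$\lim_kx_k\notin D+K_n$. The first player to break a rule loses.

A run won by I in $\Gamma'(\pi)$ gives a run won by I in $\Gamma(\pi)$. So (c)
implies that II has a winning strategy in $\Gamma'(\pi)$. Fix one, with first
move $m$; we shall derive (a).

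Fix $n$. We define finite sets $\Sigma_k$ of positions, in which I has opened
with $n$, and II has followed the strategy and has just named $\delta_k$.
There is one such position for $k=0$, and it forms $\Sigma_0$. Given
$\Sigma_k$, let $\eta_k>0$ be a lower bound for the values of $\delta_k$ in its
members. For each $i\le k$, choose a finite $F_{k,i}\subseteq Q_{m,k,i}$ whose
open $\eta_k/2$-neighborhood contains $Z_{m,k,i}$. By compactness, there is a
finite nonempty $B^n_k\subseteq\Phi_{m,k}$ such that, for each $i\le k$, this
neighborhood contains
\[ \{x\in X:\forall\varphi\in B^n_k\ \ \|\varphi(x)\|\le2^{-i}\}\ . \]
Form $\Sigma_{k+1}$ by extending the members of $\Sigma_k$ by all legal moves
$(i,x)$ with $i\le k$ and $x\in F_{k,i}$, followed by II's reply.

Suppose that $\varepsilon_k=\max\{\|\varphi(x)\|:\varphi\in B^n_k\}$ tends to
$0$. Let $i_k$ be the largest $i\le k$ with
$\sup_{l\ge k}\varepsilon_l\le2^{-i}$, and choose $x_k\in F_{k,i_k}$ with
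$\varrho(x,x_k)<\eta_k/2$. By induction, these moves are legal and the
resulting positions lie in the sets $\Sigma_k$, because
$\varrho(x_{k-1},x_k)<(\delta_{k-1}+\delta_k)/2\le\delta_{k-1}$. Now
$i_k\to\infty$ and $x_k\to x$, and II wins the run. So $x\in D+K_n$.

Let $\un u$ list the finite sets $\bigcup_{n\le k}B^n_k$, for $k=0,1,\dots$,
one after another. We have just shown that $s_{\un u}(X)\subseteq H_\pi$, and
Lemma \ref{lem-null} gives the other inclusion.

Finally, I wins a legal run of $\Gamma'(\pi)$ iff for every $j$ there is a $k$
such that
\begin{equation}\label{eq-score}
i_k\ge j\quad\text{and}\quad
\varrho(x_k,\,d_l+K_n)>2\delta_k\ \text{ for all }l<j\ .
\end{equation}
This is a $G_\delta$ condition, so $\Gamma'(\pi)$ is determined. If (a) fails,
then I has a winning strategy in $\Gamma'(\pi)$, and hence in $\Gamma(\pi)$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm-main}(a) and (b)}
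The sets $\Phi_{m,k}$ and $Z_{m,k,i}$ are Borel functions of $\pi$, so the sets
$Q_{m,k,i}$ can be enumerated in a Borel way \cite[12.13]{Ke}. Code the moves
of $\Gamma'(\pi)$ by natural numbers, and give I a dummy first move. Let
$W_\pi$ consist of the positions in which II was the first to break a rule,
together with the legal positions at which the largest $j$ so far verified in
(\ref{eq-score}) goes up. Then $G(W_\pi)$ is equivalent to $\Gamma'(\pi)$, and
(a) follows.

If $X$ has finite exponent, a subgroup is characterized iff it contains a
compact subgroup of countable index \cite{DG}. For $H_\pi$, this holds iff the
Polish topology is locally compact. One direction follows from the Baire
category and open mapping theorems. The other holds because a locally compact
abelian group of finite exponent has a compact open subgroup. Since $H_\pi$ is
complete and $D$ is dense, local compactness is the Borel condition
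$\exists m\,\forall n\,\exists j\;
[\,D\cap K_m\subseteq\{d_0,\dots,d_j\}+K_n\,]$.
\end{proofof}

We now fix $W\subseteq\omega^{<\omega}$ and work toward Theorem
\ref{thm-main}(c). We first turn $G(W)$ into a question about the growth of
sequences. We then build a Banach space $E$ from that question, and finally
transfer $E$ to $X$.

\begin{lemma}\label{lem-kappa}
There is a function $\kappa$ from the finite increasing sequences of natural
numbers to $\omega$, depending on $W$ in a Borel way, such that
$\kappa(\emptyset)=0$, appending a term raises $\kappa$ by $0$ or $1$, and:
\begin{items}
\item[1.] If I has a winning strategy in $G(W)$, then there are infinite sets
$T_i\subseteq\omega$ such that $\kappa(t\res i)\to\infty$ for every increasing
$t\in\prod_iT_i$.
\item[2.] If II has a winning strategy, then there is an $h:\omega\to\omega$
such that every increasing $t$ with $\kappa(t\res i)\to\infty$ satisfies
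$t_{i+1}\le h(t_i+1)$ for infinitely many $i$.
\end{items}
\end{lemma}
\begin{proof}
List $\omega^{<\omega}$ as $s_0,s_1,\dots$, with each sequence after its proper
initial segments. Partition $\omega$ into infinite sets $S_0,S_1,\dots$. An
increasing $t\in\omega^\omega$ defines a strategy $\sigma_t$ for I: when II's
moves so far form the sequence $s_i$, play the $j$ for which $t_i\in S_j$.

Call a sequence $b$ of moves of II \emph{$j$-bounded} iff
$b(a)\le j+t_{i+1}$ whenever $b\res a=s_i$. Say that $t$ \emph{passes check
$j$} iff every infinite $j$-bounded $b$, played against $\sigma_t$, gives a run
with at least $j$ initial segments in $W$. The $j$-bounded sequences form a
finitely branching tree. By K\"onig's Lemma, if $t$ passes check $j$, this can
be verified on a finite level of that tree, using finitely many values of $t$.
Let $\kappa(t\res(i+1))=\kappa(t\res i)+1$ if $t\res(i+1)$ suffices to verify
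check $\kappa(t\res i)$ in this way, and let
$\kappa(t\res(i+1))=\kappa(t\res i)$ otherwise. Then
$\kappa(t\res i)\to\infty$ iff $t$ passes every check.

For (1), let $\sigma$ be a winning strategy and let $T_i=S_{\sigma(s_i)}$. Then
$\sigma_t=\sigma$ for all $t\in\prod_iT_i$.

For (2), let $b$ be the sequence of moves which II's winning strategy makes
against $\sigma_t$. If $b\res a=s_i$, then $b(a)$ is determined by
$\langle t_0,\dots,t_i\rangle$. Only finitely many increasing sequences have a
given last term. So there is an $h$, independent of $t$, such that
$b(a)\le h(t_i+1)$ whenever $b\res a=s_i$. If $t_{i+1}>h(t_i+1)$ for all but
finitely many $i$, then $b$ is $j$-bounded for all large $j$. Since $b$ defeats
$\sigma_t$, some check fails.
\end{proof}

Consider the binary tree $2^{<\omega}$. A node $v$ has \emph{level} $|v|$,
children $v0$ and $v1$, and parent $v^-$. It is \emph{marked} iff it ends in
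$1$. Let $\epsilon_v$ be $1$ if $v$ is marked and $0$ if not.

Divide each branch into consecutive \emph{stages}, as follows. Stage $0$ begins
at the root. If stages $0,\dots,i-1$ end at levels $t_0,\dots,t_{i-1}$, then
stage $i$ begins at the next node, has \emph{width}
$J=2^{\kappa(t_0,\dots,t_{i-1})}$, and ends at its $J$-th marked node. If there
is no such node, the stage never ends. The width $J(v)$ of the stage of $v$,
and its first node $v^*$, depend only on $v$. Put
$[v]=\{w:v^*\subseteq w\subseteq v\}$. The two children of $v$ have the same
width, which is $J(v)$ or $2J(v)$.

Attach to each node $v$ the real coordinates $e_v$, $f_{v,r}$ and $g_{v,r}$,
for $0\le r<J(v)$. Let $\Omega$ be the set of all these coordinates. Also
attach to $v$ the following integer linear forms $\ell$ on $\R^\Omega$, called
\emph{tests}, with \emph{weights} $M_\ell$:
\[
\begin{array}{ll}
\text{each coordinate at $v$,} & \text{weight }1;\\[3pt]
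F_v=\sum_rf_{v,r}\,, & \text{weight }1;\\[3pt]
C_{v,r}=f_{v,r}-\sum_{w\in\{v0,v1\}}\sum_{r'\equiv r\ (\mathrm{mod}\ J(v))}f_{w,r'}\,,
 & \text{weight }J(v);\\[3pt]
P_{v,r}=e_v+g_{v,r}-g_{v^-,r}-\epsilon_vf_{v,r}\,, & \text{weight }J(v);\\[3pt]
P_v=\sum_rP_{v,r}\,, & \text{weight }2^{|v|}.
\end{array}
\]
Here the term $g_{v^-,r}$ is omitted when $v=v^*$. Define
\[
\|y\|_E=\sup_\ell M_\ell|\ell(y)|\in[0,\infty]\ ,\qquad
E=\{y\in\R^\Omega:M_\ell\,\ell(y)\to0\}\ .
\]
Limits of families indexed by tests, coordinates or nodes are taken as the
level tends to infinity. $E$ is a Banach space. It contains the finitely
supported vectors, since each coordinate occurs in only finitely many tests.

Think of $f$ as a flow through the tree, carried at $v$ by $J(v)$ parallel
channels. In $E$, the total flow $F_v$ tends to $0$. Characters see $F_v$ only
modulo $1$, so they will have trouble noticing a unit flow along a branch when
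it is spread over many channels. The tests $P$ make such a flow leave a deposit
in the coordinates $e_v$, of size $1/J$ for each marked node. A sequence of
characters can detect these deposits if the stages are completed quickly, and
cannot if the marks are far apart. The next three lemmas make this precise.

\begin{lemma}\label{lem-dense}
Let $y\in E$ and $\delta>0$. For all large $n$, there is a finitely supported
$y'$ which agrees with $y$ on the levels $\le n$ and has
$\|y-y'\|_E\le3\delta$.
\end{lemma}
\begin{proof}
Take $n$ so large that $M_\ell|\ell(y)|\le\delta$ for all tests attached to
levels $\ge n$. Fix $v$ of level $n$, let $J$ be the width of its children, and
for $w\supseteq v$ put $\chi(w)=\max(0,\,1-(|w|-n)/J)$. Let $\bar g_v$ be the
mean of the $g_{v,r}(y)$. Define $y'$ at the nodes $w\supsetneq v$ by
\[
\begin{array}{ll}
f_{w,r}=\chi(w)f_{v,r} & \text{if $w$ is $v$ followed by zeros, and $r<J(v)$;}\\[3pt]
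g_{w,r}=\chi(w)g_{v,r}\,,\ \ e_w=(\chi(w^-)-\chi(w))\,\bar g_v & \text{if }v\in[w];
\end{array}
\]
all other coordinates at these nodes are $0$. For $w\supsetneq v$, we have
$\epsilon_wf_{w,r}(y')=0$, and therefore $P_w(y')=0$ and
$|P_{w,r}(y')|\le2\delta/J$. For $w\supseteq v$, we have
$|C_{w,r}(y')|\le\delta/J$. These values are nonzero only at nodes of width at
most $J$. The new coordinates and the $F_w(y')$ are at most $\delta$ in
absolute value. So every test on which $y$ and $y'$ can differ has
$M_\ell|\ell(y')|\le2\delta$ and $M_\ell|\ell(y)|\le\delta$.
\end{proof}

Call $y\in\R^\Omega$ \emph{admissible} iff its coordinates tend to $0$ and
$M_\ell\|\ell(y)\|\to0$; that is, the tests are now read modulo $1$. Let
$\lambda_v=\sum_{w\in[v]}e_w$.

\begin{lemma}\label{lem-detect}
\begin{items}
\item[1.] If $y\in E$, then $\lambda_v(y)\to0$ as $|v^*|\to\infty$.
\item[2.] If $y$ is admissible and $y\notin E$, then there is a branch with
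infinitely many stages, ending at levels $t_0<t_1<\cdots$, such that
$\kappa(t\res i)\to\infty$ and all but finitely many of these stages contain a
node $v$ with $\|\lambda_v(y)\|\ge1/4$.
\end{items}
\end{lemma}
\begin{proof}
Let $y$ be admissible. The tests $C_{v,r}$ and $P_{v,r}$ have at most five
terms, with coefficients $\pm1$, so their real values tend to $0$. For these
tests, then, $|\ell(y)|=\|\ell(y)\|$ eventually, and so $J(v)C_{v,r}(y)\to0$
and $J(v)P_{v,r}(y)\to0$. Summing over $r$ gives $P_v(y)\to0$, and in the same
way this implies $2^{|v|}P_v(y)\to0$.

The remaining tests satisfy $F_v(y)=\nu_v+o(1)$, with $\nu_v\in\Z$. Thus
$y\in E$ iff $\nu_v=0$ eventually. Since the coordinates tend to $0$, we have
$\nu_v/J(v)\to0$. Since $\sum_rC_{v,r}=F_v-F_{v0}-F_{v1}$, we have
$\nu_v=\nu_{v0}+\nu_{v1}$ eventually. Next,
\[
\sum_{w\in[v]}P_w=J(v)\lambda_v+\sum_rg_{v,r}-\sum_{w\in[v]}\epsilon_wF_w\ ,
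\]
and $[v]$ has at most $J(v)$ marked nodes. Hence
\begin{equation}\label{eq-toll}
\lambda_v(y)=\frac1{J(v)}\sum_{w\in[v]}\epsilon_w\nu_w+o(1)
\qquad\text{as }|v^*|\to\infty\ .
\end{equation}
This proves (1).

For (2), take a node with $\nu_v\ne0$, at a level beyond which
$\nu_w=\nu_{w0}+\nu_{w1}$ always holds. We may assume that $\nu_v>0$. By
repeatedly passing to a child with positive value, we get a branch on which
$\nu_w\ge1$ eventually. Then $J(w)\to\infty$ on this branch, so it has
infinitely many stages and $\kappa(t\res i)\to\infty$. As $v$ runs through a
late stage, the main term in (\ref{eq-toll}) climbs from $0$ to at least $1$ in
steps of size $o(1)$. So it passes within $o(1)$ of $1/2$.
\end{proof}

\begin{lemma}\label{lem-escape}
Assume that I has a winning strategy in $G(W)$. Let $a_0,a_1,\dots$ be integer
linear forms, each in finitely many coordinates, such that each coordinate
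occurs in only finitely many $a_n$. Suppose that $|a_n(z)|\le L\|z\|_E$ for all
$n$ and all finitely supported $z$. Then there is a
$y\in[0,1]^\Omega\setminus E$, with coordinates tending to $0$, such that
$\|a_n(y)\|\to0$.
\end{lemma}
\begin{proof}
Choose $h$ so that any $a_n$ which involves a level $\le s$ involves only
levels $\le h(s)$. Build a branch $\beta$ by choosing the levels
$s_0<s_1<\cdots$ of its marked nodes, one at a time. The width $J_l$ at the
mark of level $s_l$ is known once the earlier marks are placed. So we can
arrange that
\[ s_l>h(s_{l-1})\quad\text{and}\quad s_l>s_{l-1}+4J_l\ , \]
and that stage $i$ ends at a level in the set $T_i$ of Lemma \ref{lem-kappa}.
Then $J_l\to\infty$. For $v$ on $\beta$, let
\[ f_{v,r}(y)=1/J(v)\ \text{ for all }r<J(v)\ ,\qquad
   e_v(y)=\epsilon_v/J(v)\ , \]
and let all other coordinates of $y$ be $0$. The coordinates of $y$ tend to
$0$, and $y\notin E$ because $F_v(y)=1$ on $\beta$.

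Let $a=a_n$ be nonzero, with least level in $[s_l,s_{l+1})$, where $l\ge1$.
Then $a$ involves only levels in $[s_l,s_{l+2})$. We shall prove that
$\|a(y)\|\le10L/J_l$. This suffices, since the least level of $a_n$ tends to
infinity.

Let $J=J_{l+2}$, so $J_l\le J\le4J_l$. Let $\beta'$ be the branch which follows
$\beta$ up to level $s_{l+1}$ and has no further marks. It agrees with $\beta$
below level $s_{l+2}$. Let $v_1,v_2$ be its marked nodes of levels
$s_l,s_{l+1}$, and for each node $w$ of the tree let
$k(w)=|[w]\cap\{v_1,v_2\}|$. For $r<J$, define an integer vector $z^r$ by
\[
\begin{array}{ll}
f_{w,\,r\bmod J(w)}=1 & \text{if $w$ is on $\beta'$ and $|w|>s_{l-1}$,}\\[3pt]
g_{w,\,r\bmod J(w)}=k(w) & \text{if }k(w)>0,
\end{array}
\]
with all other coordinates $0$. The nodes at which $z^r$ is nonzero have width
between $J_l$ and $J$. Every test $P_{w,r'}$ vanishes on $z^r$, and so does
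every $C_{w,r'}$ with $|w|>s_{l-1}$.

Let $z=\sum_r\tau_rz^r$, where $|\tau_r|\le1$ and $\sum_r\tau_r=0$. The
coordinates of $z$ are at most $8$ in absolute value, and at every node both
$\sum_rf_{w,r}(z)$ and $\sum_rg_{w,r}(z)$ are $0$. Let $\chi$ be the function
which is $1$ on $[s_l,s_{l+2}]$, is $0$ outside $[s_l-J,\,s_{l+2}+J]$, and is
linear on the two remaining intervals. Form the finitely supported vector
$\chi z$ by multiplying the coordinates of each level $s$ by $\chi(s)$. The
tests $F_w$ and $P_w$ vanish on $\chi z$. Since $\chi(s)=0$ for
$s\le s_{l-1}+1$, the other tests have the values
\begin{align*}
C_{w,r}(\chi z)&=\big(\chi(|w|)-\chi(|w|+1)\big)\,f_{w,r}(z)\ ,\\
P_{w,r}(\chi z)&=\big(\chi(|w|)-\chi(|w|-1)\big)\,g_{w^-,r}(z)\ ,
\end{align*}
where the second is $0$ if $w=w^*$. These values are at most $8/J$ in absolute
value, and vanish unless $J(w)\le J$. So $\|\chi z\|_E\le8$. Also
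$a(\chi z)=a(z)$. Thus the integers $U_r=a(z^r)$ satisfy
$|\sum_r\tau_rU_r|\le8L$.

Let $U\in\Z$ be a median of the $U_r$. Take
$\tau_r=\operatorname{sign}(U_r-U)$ when $U_r\ne U$, and choose the remaining
$\tau_r\in[-1,1]$ to make the sum $0$. We get $\sum_r|U_r-U|\le8L$. So the
average $\bar z=J^{-1}\sum_rz^r$ satisfies
\begin{equation}\label{eq-median}
\|a(\bar z)\|\le8L/J\ .
\end{equation}

To compare $\bar z$ with $y$, let $\theta(w)=k(w)/J(w)$ for $|w|<s_{l+2}$, and
$\theta(w)=0$ otherwise. Define $\zeta$ by
\[ f_{w,r}=0\ ,\qquad g_{w,r}=-\theta(w)\ ,\qquad e_w=\theta(w)-\theta(w^-)\ , \]
omitting $\theta(w^-)$ when $w=w^*$. All tests other than the coordinates
vanish on $\zeta$, so $\|\zeta\|_E\le2/J_l$. On the levels in $[s_l,s_{l+2})$,
we have $y=\bar z+\zeta$. With (\ref{eq-median}), this gives
$\|a(y)\|\le8L/J+2L/J_l\le10L/J_l$.
\end{proof}

Next we move into $X$, which is assumed to have infinite exponent. The group
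$\duX$ maps onto $\Z$, onto some $\Z(p^\infty)$, or onto a direct sum of
infinitely many groups $\Z/p\Z$ with distinct primes $p$. Indeed, if $\duX$ is
not torsion, it maps onto a subgroup of $\Q$ containing $\Z$, and this is
either cyclic or has a torsion quotient of infinite exponent. A torsion group
of infinite exponent either has an unbounded $p$-component, which maps onto
$\Z(p^\infty)$, or has infinitely many nonzero bounded ones. Thus $X$ has a
closed subgroup isomorphic to $\T$, to the $p$-adic integers $\Z_p$, or to an
infinite product of groups of distinct prime orders. Fix one.

Identify $\Omega$ with $\omega$ by listing the coordinates level by level. Let
$\mathbf 1_i$ be the $i$-th unit vector, and let
$\mu_i=\|\mathbf 1_i\|_E\ge1$. Note that $y\in E$ whenever
$\sum_i\mu_i|y_i|<\infty$. Choose integers $b_i\ge2^{i+3}\mu_i$. In the second
case take them to be powers of $p$, and in the third take them to be distinct
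primes from the product. Let $q_0=1$ and $q_{i+1}=b_iq_i$. Define a closed
subgroup $N\le X$, points $z_i\in N$, and characters $\gamma_i$ of $N$ by:
\[
\begin{array}{llll}
N=\T: & z_i=1/q_{i+1}, & \gamma_i(x)=q_ix, & b_iz_i=z_{i-1};\\[3pt]
N=\Z_p: & z_i=q_i, & \gamma_i(x)=x/q_{i+1}, & b_iz_i=z_{i+1};\\[3pt]
N=\prod_i\Z/b_i\Z: & z_i=\text{the $i$-th generator}, & \gamma_i(x)=x_i/b_i,
 & b_iz_i=0.
\end{array}
\]
Here $z_{-1}=0$. In each case, the $\gamma_i$ separate the points of $N$.

Let $\Lambda$ be the group of bounded sequences $\xi$ with $b_i\xi_i\in\Z$ for
all $i$. Define a homomorphism $\Theta:\Lambda\to N$ by
$\Theta\xi=\sum_i(b_i\xi_i)z_i$. Summing a geometric series gives
\begin{equation}\label{eq-digits}
\|\gamma_i(\Theta\xi)-\xi_i\|\le2\|\xi\|_\infty/b_i\ .
\end{equation}
Expanding with balanced digits shows that every $x\in N$ is $\Theta\xi$ for
some $\xi$ with $\|\xi\|_\infty\le2/3$. For $x\in N$, let
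$y(x)\in(-1/2,1/2]^\omega$ be the vector of representatives of the
$\gamma_i(x)$. By (\ref{eq-digits}),
\begin{equation}\label{eq-lift}
y(\Theta\xi)-\xi\in E
\end{equation}
holds if $\limsup_i|\xi_i|<1/2$. It also holds if $\|\xi\|_\infty\le2/3$ and the
coordinates of $y(\Theta\xi)$ tend to $0$.

Let $\pi=\pi(W)$ be given by
\[
D=\{\Theta\xi:\xi\in\Lambda\text{ is finitely supported}\}\ ,\quad
K_n=\{\Theta\xi:\xi\in\Lambda,\ \|\xi\|_E\le2^{-n}\}\ .
\]
Each $K_n$ is a continuous image of a closed subset of a product of finite
sets, and $\bigcap_nK_n=\{0\}$ by (\ref{eq-digits}). So $\pi$ is a
presentation. If we always choose the least possible $b_i$, then each test,
weight, $b_i$ and $z_i$ depends on only finitely many values of $\kappa$. It
follows that $W\mapsto\pi(W)$ is Borel. Write $H=H_\pi$.

\begin{lemma}\label{lem-H}
$H=\{x\in N:y(x)\in E\}$.
\end{lemma}
\begin{proof}
If $x\in D+K_n$ with $n\ge2$, then (\ref{eq-lift}) gives
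$\limsup_\ell M_\ell|\ell(y(x))|\le2^{-n}$. So $x\in H$ implies $y(x)\in E$.

Conversely, let $y(x)\in E$, and write $x=\Theta\xi$ with
$\|\xi\|_\infty\le2/3$. Then $\xi\in E$ by (\ref{eq-lift}). Approximate $\xi$
as in Lemma \ref{lem-dense}, and round the changed coordinates to multiples of
$1/b_i$. The rounding error is bounded in norm by a tail of the convergent
series $\sum_i\mu_i/b_i$. So $x\in D+K_n$ for every $n$.
\end{proof}

\begin{lemma}\label{lem-forms}
If $H\subseteq s_{\un u}(X)$, then there are forms $a_n$ and a constant $L$
satisfying the hypotheses on them in Lemma \ref{lem-escape}, such that
$\|u_n(\Theta\xi)-a_n(\xi)\|\to0$ for every $\xi\in\Lambda$.
\end{lemma}
\begin{proof}
Let $\theta_{n,i}\in(-1/2,1/2]$ represent $u_n(z_i)$, and let
$c_{n,i}=b_i\theta_{n,i}$. For fixed $i$, these tend to $0$ as $n\to\infty$,
since $z_i\in H$. For fixed $n$, we have $\sum_i|c_{n,i}|<\infty$: for large
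$i$, $c_{n,i}$ is a constant multiple of $1/q_i$ if $N=\T$, and is $0$ in the
other two cases. Writing $c_n(\xi)=\sum_ic_{n,i}\xi_i$, we have
$u_n(\Theta\xi)\equiv c_n(\xi)\pmod1$ for $\xi\in\Lambda$.

By Lemma \ref{lem-null} and (\ref{eq-mult}), there is a $\rho>0$ such that
$\|c_n(\xi)\|\le1/8$ for all $n$ and all finitely supported $\xi\in\Lambda$
with $\|\xi\|_E\le\rho$. Fix $i_0$ with $\sum_{i\ge i_0}\mu_i/b_i\le\rho/2$.
Taking $\xi=\mathbf 1_i/b_i$, we see that $|\theta_{n,i}|\le1/8$ for
$i\ge i_0$.

Let $z\in\R^\omega$ have finite support in $[i_0,\infty)$, with
$\|z\|_E\le\rho/2$. Let $z^\flat\in\Lambda$ be obtained by rounding each $z_i$
toward $0$ to a multiple of $1/b_i$. By following $(tz)^\flat$ as $t$ goes from
$0$ to $1$, and changing one coordinate at a time, we join $0$ to $z^\flat$ by
steps $\pm\mathbf 1_i/b_i$ through vectors of norm at most $\rho$. Along this
chain, the real number $c_n$ stays within $1/8$ of $\Z$ and moves by at most
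$1/8$ at each step. Hence $|c_n(z^\flat)|\le1/8$.

Applying this to vectors with entries $\pm1/b_i$ gives
$\sum_{i\ge i_0}|\theta_{n,i}|\le1/8$. So for any $z$ as above,
$|c_n(z)|\le|c_n(z^\flat)|+1/8\le1/4$. The coefficients $c_{n,i}$ with $i<i_0$
are bounded. Therefore there is an $L_0$ such that $|c_n(z)|\le L_0\|z\|_E$ for
all $n$ and all finitely supported $z$. In particular,
$|\theta_{n,i}|\le L_0\mu_i/b_i$, so $\sum_i|\theta_{n,i}|\to0$ by dominated
convergence.

Let $a_{n,i}$ be an integer nearest to $c_{n,i}$, and let
$a_n(z)=\sum_ia_{n,i}z_i$. Only finitely many $a_{n,i}$ are nonzero for a fixed
$n$, and likewise for a fixed $i$. Now $c_{n,i}\equiv u_n(b_iz_i)\pmod1$, and
$b_iz_i$ is $z_{i-1}$, $z_{i+1}$ or $0$. So
\[ \sum_i|c_{n,i}-a_{n,i}|\le\sum_i|\theta_{n,i}|\longrightarrow0\ . \]
Since $\|z\|_\infty\le\|z\|_E$, the lemma follows.
\end{proof}

\begin{proofof}{Theorem \ref{thm-main}(c)}
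For each integer form $a$ in finitely many coordinates, the map
$x\mapsto a(y(x))\bmod1$ is a character of $N$, namely $\sum_ia_i\gamma_i$.
Extend it to a character $\tilde a$ of $X$. Given $h:\omega\to\omega$, let
$\un u^h$ list:
\begin{items}
\item[--] each character of $X$ which vanishes on $N$, infinitely often;
\item[--] $j\tilde\ell$, once for each test $\ell$ and each $j$ with
$1\le j\le M_\ell$;
\item[--] $\tilde\lambda_v$, once for each node $v$ with $|v|\le h(|v^*|)$.
\end{items}
In the third group, each value of $|v^*|$ occurs only finitely often. So
$H\subseteq s_{\un u^h}(X)$ by Lemmas \ref{lem-H} and \ref{lem-detect}.1.

Let $x\notin H$. If $x\notin N$, the first group keeps $x$ out of
$s_{\un u^h}(X)$. If $x\in N$ and $y(x)$ is not admissible, the second group
does so, by (\ref{eq-mult}). Otherwise Lemma \ref{lem-detect}.2 applies to
$y(x)$, and gives a sequence $t$ with $\kappa(t\res i)\to\infty$. Stage $i+1$
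of its branch occupies the levels from $t_i+1$ to $t_{i+1}$. So the third group
keeps $x$ out of $s_{\un u^h}(X)$, provided that $t_{i+1}\le h(t_i+1)$ for
infinitely many $i$.

For any one $x$, some $h$ has this property. Hence $H$ is $\g$-closed. If II
has a winning strategy in $G(W)$, the $h$ of Lemma \ref{lem-kappa}.2 has this
property for all $x$. Hence $H$ is then characterized.

If II has no winning strategy, then I has one. Suppose that
$H\subseteq s_{\un u}(X)$. Take $a_n$ and $L$ from Lemma \ref{lem-forms}, and
$y$ from Lemma \ref{lem-escape}. Let $\xi=y^\flat$ and $x=\Theta\xi$. Since
$|a_{n,i}|\le L\mu_i$ and the supports of the $a_n$ move off to infinity,
\[ |a_n(y)-a_n(\xi)|\le\sum_{i:\,a_{n,i}\ne0}L\mu_i/b_i\longrightarrow0\ . \]
So $u_n(x)\to0$. On the other hand, $\xi-y\in E$, and $y(x)-\xi\in E$ by
(\ref{eq-lift}), while $y\notin E$. So $y(x)\notin E$, and $x\notin H$. Thus no
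sequence characterizes $H$.
\end{proofof}

The last proof again uses integer flows on the binary tree, but it carries them
directly in the digits of a point of $\T$.

\begin{proofof}{Theorem \ref{thm-count}}
The set is coanalytic by the Mazurkiewicz--Sierpi\'nski Theorem
\cite[29.19]{Ke}. We reduce to it the set of well-founded trees on $\omega$,
which is complete coanalytic.

Let $T$ be a nonempty tree on $\omega$. For a node
$v=0^{n_0}1\cdots0^{n_{j-1}}1\,0^{a}$ of $2^{<\omega}$, let $k(v)$ be the
largest $i\le j$ with
$\langle\lfloor n_0/2\rfloor,\dots,\lfloor n_{i-1}/2\rfloor\rangle\in T$, and
let $b_v=2^{k(v)+2}$. Call a branch \emph{good} iff $b_v\to\infty$ along it.
There are no good branches if $T$ is well-founded, and continuum many
otherwise.

List the nodes level by level, and write $v^+$ for the node after $v$ in this
list. Let $q_\emptyset=1$ and $q_{v^+}=b_vq_v$. Let $\un u$ list the integers
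\[
q_v\qquad\text{and}\qquad
j\Big(q_v-\frac{b_{v0}}{b_v}\,q_{v0}-\frac{b_{v1}}{b_v}\,q_{v1}\Big)
\quad(1\le j\le b_v)\ ,
\]
for all nodes $v$. The two fractions are $1$ or $2$, and $\un u$ is a
continuous function of $T$.

For $x\in\T$, let $y_v\in(-1/2,1/2]$ represent $q_vx$, and let
$\nu_v=b_vy_v-y_{v^+}\in\Z$. Then $x=\sum_v\nu_v/q_{v^+}$. By (\ref{eq-mult}),
$x\in s_{\un u}(\T)$ iff $y_v\to0$ and
$b_vy_v-b_{v0}y_{v0}-b_{v1}y_{v1}\to0$. Equivalently, $y_v\to0$ and
$\nu_v=\nu_{v0}+\nu_{v1}$ for all but finitely many $v$.

For such an $x$, we have $\nu_v/b_v\to0$. If infinitely many $\nu_v$ are
nonzero, then $\nu_v$ is eventually nonzero along some branch, and this branch
is good. So if $T$ is well-founded, every $x\in s_{\un u}(\T)$ is rational.

Conversely, for a good branch $\beta$, let
$x_\beta=\sum_{v\in\beta}1/q_{v^+}$. Its representatives $y_v$ lie in $[0,1/3]$
and tend to $0$, and its digits $\nu_v$ form the characteristic function of
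$\beta$. So the $x_\beta$ are distinct points of $s_{\un u}(\T)$, which is
therefore uncountable when $T$ is ill-founded.
\end{proofof}

\begin{thebibliography}{99}

\bibitem{BKL} H. Becker, S. Kahane and A. Louveau, {\it Some complete
$\Sigma^1_2$ sets in harmonic analysis}, Trans. Amer. Math. Soc. {\bf 339}
(1993), 323--336.

\bibitem{BSW} M. Beiglb\"ock, C. Steineder and R. Winkler, {\it Sequences and
filters of characters characterizing subgroups of compact abelian groups},
Topology Appl. {\bf 153} (2006), 1682--1695.

\bibitem{Bi} A. B\'\i r\'o, {\it Characterizations of groups generated by
Kronecker sets}, J. Th\'eor. Nombres Bordeaux {\bf 19} (2007), 567--582.

\bibitem{BDS} A. B\'\i r\'o, J.-M. Deshouillers and V. T. S\'os, {\it Good
approximation and characterization of subgroups of $\R/\Z$}, Studia Sci. Math.
Hungar. {\bf 38} (2001), 97--113.

\bibitem{DG} D. Dikranjan and S. Gabriyelyan, {\it On characterized subgroups
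of compact abelian groups}, Topology Appl. {\bf 160} (2013), 2427--2442.

\bibitem{DK} D. Dikranjan and K. Kunen, {\it Characterizing subgroups of
compact abelian groups}, J. Pure Appl. Algebra {\bf 208} (2007), 285--291;
arXiv:math/0412327.

\bibitem{DMT} D. Dikranjan, C. Milan and A. Tonolo, {\it A characterization of
the maximally almost periodic abelian groups}, J. Pure Appl. Algebra {\bf 197}
(2005), 23--41.

\bibitem{DDG} R. Di Santo, D. Dikranjan and A. Giordano Bruno, {\it
Characterized subgroups of the circle group}, Ric. Mat. {\bf 67} (2018),
625--655.

\bibitem{Eg} H. G. Eggleston, {\it Sets of fractional dimensions which occur in
some problems of number theory}, Proc. London Math. Soc. (2) {\bf 54} (1952),
42--93.

\bibitem{ET} P. Erd\H os and S. J. Taylor, {\it On the set of points of
convergence of a lacunary trigonometric series and the equidistribution
properties of related sequences}, Proc. London Math. Soc. (3) {\bf 7} (1957),
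598--615.

\bibitem{FS} I. Farah and S. Solecki, {\it Borel subgroups of Polish groups},
Adv. Math. {\bf 199} (2006), 499--541.

\bibitem{Ga} S. Gabriyelyan, {\it On $T$-sequences and characterized
subgroups}, Topology Appl. {\bf 157} (2010), 2834--2843.

\bibitem{GRSS} M. Goldstern, M. Repick\'y, S. Shelah and O. Spinas, {\it On
tree ideals}, Proc. Amer. Math. Soc. {\bf 123} (1995), 1573--1581.

\bibitem{Ke} A. S. Kechris, {\it Classical Descriptive Set Theory},
Springer-Verlag, 1995.

\bibitem{Ku} O. Kurka, {\it Tsirelson-like spaces and complexity of classes of
Banach spaces}, Rev. R. Acad. Cienc. Exactas F\'\i s. Nat. Ser. A Mat. {\bf 112}
(2018), 1101--1123.

\bibitem{Le} P. Leonetti, {\it Complexity and Polishability of characterized
subgroups on the unit circle}, preprint, arXiv:2608.23801.

\bibitem{Mo} Y. N. Moschovakis, {\it Descriptive Set Theory}, second edition,
American Mathematical Society, 2009.

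\end{thebibliography}
\end{document}
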